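\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\title[A short proof of the orbifold equivalence]{A short proof of the orbifold equivalence for conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Res}{\mathfrak{R}}
\newcommand{\tI}{{\tilde I}}
\newcommand{\tJ}{{\tilde J}}
\newcommand{\Ws}{\mathrm{W}^*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Diff}{\mathrm{Diff}^+}
\newcommand{\boxB}{\boxtimes_{\B}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
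\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let a finite group $G$ act faithfully on a conformal net $\A$, which need not be rational. Mar\'in-Salvador proved that $\Rep(\A^G)$ is equivalent, as a balanced $\Ws$-tensor category, to the $G$-equivariantization of the category of $G$-twisted representations of $\A$. We give a short and direct proof. Each local algebra contains an isometry whose $G$-translates have orthogonal ranges. This isometry gives explicit formulas both for extending intertwiners and for the projections onto the twisted sectors. The tensor structure of the equivalence is $\xi\otimes\eta\mapsto\xi\otimes\eta$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conformal net $\A$ describes a unitary chiral conformal field theory by attaching to each interval $I$ of the circle a von Neumann algebra $\A(I)$ on a vacuum Hilbert space $H_0$. Its representations form a braided $\Ws$-tensor category $\Rep(\A)$ \cite{GF93,Gui21}, and rotation by a full turn makes this category balanced \cite{MSa}. Outside the rational case $\Rep(\A)$ need be neither semisimple nor rigid, so duals and dimension counts are unavailable. We make no rationality assumption.

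\textbf{Orbifolds and twisted representations.} When a finite group $G$ acts faithfully on $\A$, the invariant observables form a smaller conformal net $\A^G$. To find all its representations one needs the $g$-twisted representations of $\A$, in which an observable carried once around the circle comes back transformed by $g\in G$. M\"uger \cite{Mug05} organized these into a $G$-crossed braided category of localized endomorphisms. Mar\'in-Salvador \cite{MSa}, extending Gui's treatment of Connes fusion \cite{Gui21}, organized them into a $G$-crossed balanced $\Ws$-tensor category $\Rep^G(\A)$. An object of the equivariantization $(\Rep^G(\A))^G$ is a sum $H$ of twisted representations with a compatible unitary action of $G$. Its invariant vectors form a representation $\Res(H)=H^G$ of $\A^G$.

\textbf{The orbifold equivalence.} For rational nets, M\"uger proved that $(\Rep^G(\A))^G$ and $\Rep(\A^G)$ are equivalent as braided tensor categories \cite[Thm.~3.12]{Mug05}. The general result is due to Mar\'in-Salvador.

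\begin{theorem*}(\cite[Thm.~4.19]{MSb})
For every faithful action of a finite group $G$ on a conformal net $\A$, the functor
\[
\Res:(\Rep^G(\A))^G\longrightarrow\Rep(\A^G)
\]
is an equivalence of balanced $\Ws$-tensor categories.
\end{theorem*}

The proof in \cite{MSb} builds the tensor structure on the inverse functor. It makes $H_0$ a commutative $\mathrm{C}^*$-Frobenius algebra in $\Rep(\A^G)$, following \cite{Gui22}, and grades the modules over this algebra by the method of \cite{McR21}. It then compares these modules with $\Rep^G(\A)$ through a uniqueness theorem for $G$-crossed categorical extensions. Finally, it passes to localized endomorphisms to show that the two functors are mutually inverse.

We reprove the theorem, as Theorem~\ref{thm:main}, without any of these tools. We work with $\Res$ itself, starting from an element $v\in\A(I)$ such that $v^*k(v)=\delta_{k,e}$ for all $k\in G$. There are three steps.
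\begin{enumerate}
\item An intertwiner $F$ between spaces of invariant vectors extends uniquely to the whole space, as $|G|\,\pi(v)^*FP\pi(v)$, where $P$ is the projection onto the invariants. Hence $\Res$ is fully faithful.
\item If $K\in\Rep(\A^G)$, then $\A$ acts on the fusion of $H_0$ with $K$, with some monodromy around the circle. Locality shows that the operators $\pi_\tI(g(v))^*\pi_{\tI+1}(v)$ are the projections onto $g$-twisted summands. Hence $\Res$ is essentially surjective.
\item By (1), fusing invariant vectors over $\A^G$ or over $\A$ gives the same inner products. The tensorator is therefore $\xi\otimes\eta\mapsto\xi\otimes\eta$, and each coherence condition can be read off on such vectors.
\end{enumerate}
Besides standard facts on conformal nets and factors, we use only the construction in \cite{Gui21,MSa} of the two categories that appear in the statement. The compatibility with involutions \cite[Thm.~A.6]{MSb} follows in a few more lines, given in Appendix~\ref{app}.

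\textbf{Origin of the ingredients.} Isometries that transform under a representation of the symmetry group go back to Doplicher and Roberts \cite{DR72}. M\"uger uses one such multiplet for each irreducible representation of $G$ to analyse his extension functor \cite[Sec.~3.2]{Mug05}, and the functor of invariants is also his. Step (1) is the classical Morita equivalence between $\A(I)\rtimes G$ and $\A(I)^G$. The module in step (2) is the $\alpha$-induction of Longo and Rehren \cite{LR95}, in the Connes fusion form used in \cite{Gui22,MSb}. Its splitting into twisted sectors has categorical counterparts in \cite{Kir02,McR21,DNRX26}. Our argument for the balance is essentially that of \cite{MSb}. What this note contributes is the direct proof of the splitting (Proposition~\ref{prop:grading}), and the observation that the Morita equivalence alone yields the whole braided tensor structure (Proposition~\ref{prop:tensorator}).

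\section{Preliminaries}

Hilbert spaces are separable, and representations of von Neumann algebras are unital and normal.

\subsection{Conformal nets and their fixed points}\label{sec:nets}

Let $\Jcal$ be the set of open, connected, non-empty, non-dense subsets of $S^1$, and let $I^c$ denote the interior of $S^1\setminus I$. Let $(\A,H_0,U,\Omega)$ be a conformal net in the sense of \cite{Gui21,MSb}, where $U$ is the projective representation of $\Diff(S^1)$ and $\Omega$ is the vacuum vector. We exclude the case $H_0=\mathbb C$, in which there is nothing to prove. In addition to isotony and locality, we use the following standard facts \cite{GF93,GL96}, valid for all $I\in\Jcal$.
\begin{itemize}
\item Haag duality: $\A(I)'=\A(I^c)$.
\item The Reeh--Schlieder theorem: $\Omega$ is cyclic and separating for $\A(I)$.
\item $\A(I)$ is a type III factor. In particular, any two nonzero representations of $\A(I)$ are unitarily equivalent.
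\item The centralizer of the vacuum state in $\A(I)$ consists of the scalars. (The modular group is the group of dilations of $I$, which fixes only the multiples of $\Omega$; see \cite[Sec.~1 and App.~B]{GL96}.)
\end{itemize}

Throughout, $G$ is a finite group, with unit $e$, acting faithfully on $\A$. This means that we have a faithful unitary representation $V$ of $G$ on $H_0$ which fixes $\Omega$, and that $k(x):=V_kxV_k^*$ preserves every $\A(I)$. The representatives of $U(\varphi)$ preserve the invariant subspace $H_0^G$ \cite{CW05,Wei07}. The algebras
\[
\B(I):=\A(I)^G,
\]
which act faithfully on $H_0^G$, form with the restriction of $U$ a conformal net $\B=\A^G$; see \cite{Xu00}.

Suppose that $\varphi$ is supported in $I$ and that $W$ represents $U(\varphi)$. Then $W\in\A(I)$ by Haag duality. Moreover $k(W)\Omega=V_kW\Omega=W\Omega$ for all $k\in G$, so that
\begin{equation}\label{eq:W}
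W\in\B(I).
\end{equation}
In particular $\B$ is nontrivial, and the facts listed above hold for $\B$ too.

\subsection{Equivariant twisted representations}

Let $\Jcal_\R$ be the set of non-empty open intervals $\tI\subset\R$ of length less than $1$. We write $I\in\Jcal$ for the image of $\tI$ under $t\mapsto e^{2\pi it}$. For $\tI=(a,b)$, put $\tI^{c+}=(b,a+1)$ and $\tI^{c-}=(b-1,a)$; both are lifts of $I^c$. Any two elements of $\Jcal_\R$ are joined by a finite chain in which consecutive intervals are nested. Consequently, a quantity that depends on $\tI$ and is unchanged on passing to subintervals is independent of $\tI$.

\begin{definition}
An \emph{$\A_\R$-module} is a Hilbert space $H$ with representations $\pi_\tI$ of $\A(I)$, for $\tI\in\Jcal_\R$, such that $\pi_\tI$ extends $\pi_\tJ$ whenever $\tJ\subset\tI$. It is a \emph{$g$-twisted representation} if
\[
\pi_{\tI+1}(x)=\pi_\tI(g(x))\qquad\text{for all }\tI\in\Jcal_\R,\ x\in\A(I).
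\]
\end{definition}

This is the description of twisted representations on the real line used in \cite{MSa,MSb}. The $e$-twisted representations are the ordinary ones. The category $\Rep^G(\A)$ consists of direct sums $H=\bigoplus_{g\in G}H_g$, with $H_g$ a $g$-twisted representation, and of bounded intertwiners that preserve the grading. An element $k\in G$ acts on this category by replacing $\pi_\tI$ with $\pi_\tI\circ k^{-1}$.

An object of the equivariantization $(\Rep^G(\A))^G$ is therefore such an $H$, together with a unitary representation $u$ of $G$ on $H$ satisfying
\begin{equation}\label{eq:cov}
u_k\pi_\tI(x)u_k^*=\pi_\tI(k(x))
\end{equation}
and $u_kH_g=H_{kgk^{-1}}$. Morphisms must also commute with $u$. We use the letters $\pi$ and $u$ for all objects.

For $b\in\B(I)$, the operator $\pi_\tI(b)$ commutes with $u$ and does not depend on the lift $\tI$ of $I$. So $H^G$ is a representation of $\B$. Restricting morphisms to invariant vectors, we obtain a normal $*$-functor
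\[
\Res:(\Rep^G(\A))^G\to\Rep(\B),\qquad H\mapsto H^G.
\]

\subsection{The balanced tensor structures}\label{sec:structure}

We spell out the structure that $(\Rep^G(\A))^G$ inherits from the $G$-crossed balanced structure on $\Rep^G(\A)$. That the formulas below are well defined and satisfy the axioms is proved in \cite[Sec.~3]{MSa}; see also the summary in \cite[Secs.~2.2--2.3]{MSb}. Let $H,K,R$ be objects of $(\Rep^G(\A))^G$, and put $S_-=(-\frac12,0)$ and $S_+=(0,\frac12)$.

\textbf{Fusion.} Let $H_\pm(\tI)\subset H$ be the dense subspace of vectors $\xi=T\Omega$, where $T:H_0\to H$ is bounded and intertwines the vacuum action of $\A(I^c)$ with $\pi_{\tI^{c\pm}}$. The operator $T$ is determined by $\xi$ and is denoted $Z^\pm(\xi,\tI)$. The Hilbert space $H_+(\tI)\boxtimes K$ is the separated completion of $H_+(\tI)\otimes K$ for
\begin{equation}\label{eq:ip}
\langle\xi\otimes\eta,\xi'\otimes\eta'\rangle=\big\langle\pi_\tI\big(Z^+(\xi',\tI)^*Z^+(\xi,\tI)\big)\eta,\eta'\big\rangle .
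\end{equation}
The argument of $\pi_\tI$ lies in $\A(I)$ by Haag duality. For $\tJ\subset\tI$, the map $\xi\otimes\eta\mapsto\xi\otimes\eta$ is a unitary $H_+(\tJ)\boxtimes K\to H_+(\tI)\boxtimes K$. Composing such unitaries and their inverses along a path in $\R$ identifies the spaces attached to any two intervals. These identifications are the \emph{path continuations}; they depend only on the two intervals.

The tensor product is $H\boxtimes K:=H_+(S_-)\boxtimes K$, with $u_k(\xi\otimes\eta)=u_k\xi\otimes u_k\eta$. Its action $\pi_\tI(x)$ is the operator $\xi\otimes\eta\mapsto\pi_\tI(x)\xi\otimes\eta$ on $H_+(\tI)\boxtimes K$, transported by path continuation. Morphisms are fused factorwise.

\textbf{Associator and unitors.} For $\eta\in K_-(S_+)$, the map $\xi\mapsto\xi\otimes\eta\in H\boxtimes K$ extends continuously from $H_+(S_-)$ to $H$. Thus $\xi\otimes\eta$ makes sense as soon as $\xi\in H_+(S_-)$ or $\eta\in K_-(S_+)$. The associator is given on a total set of vectors by
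\begin{equation}\label{eq:assoc}
(\xi\otimes\eta)\otimes\chi\mapsto\xi\otimes(\eta\otimes\chi),\qquad \xi\in H_+(S_-),\ \eta\in K,\ \chi\in R_-(S_+).
\end{equation}
The unit is $(H_0,V)$. The inverses of the unitors are $\xi\mapsto\Omega\otimes\xi$ and $\xi\mapsto\xi\otimes\Omega$.

\textbf{Braiding.} The braiding is the path continuation $H\boxtimes K\to H_+(S_+)\boxtimes K$, followed by the unitary $H_+(S_+)\boxtimes K\to K\boxtimes H$ given by
\begin{equation}\label{eq:flip}
\xi\otimes\eta\mapsto\sum_{g\in G}u_g\eta\otimes\xi_g .
\end{equation}
Here $\xi_g$ is the component of $\xi$ in $H_g$. It lies in $H_-(S_+)$.

\textbf{Balance.} Let $\mathscr G_\A$ be the group of pairs $(\varphi,W)$, where $\varphi$ lies in the universal cover of $\Diff(S^1)$ and $W$ is a unitary representing $U(\varphi)$. Such a pair is \emph{localized in $I$} if $\varphi$, seen as a diffeomorphism of $\R$, fixes the preimage of $I^c$ pointwise. The localized pairs generate $\mathscr G_\A$. Every twisted representation carries an action of $\mathscr G_\A$ in which a pair localized in $I$ acts by $\pi_\tI(W)$; see \cite[Sec.~2.1]{Gui21} and \cite[Sec.~3.5]{MSa}. The operator $e^{-2\pi iL_0}$ is the action of $(\tau,1)$, where $\tau$ is the rotation by $-2\pi$. The balance is
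\begin{equation}\label{eq:bal}
\theta_H=\Big(\bigoplus_{g\in G}u_g|_{H_g}\Big)\circ e^{-2\pi iL_0}.
\end{equation}

\textbf{The category $\Rep(\B)$.} Its structure is given by the same formulas, with the net $\B$ in place of $\A$ and the trivial group in place of $G$. The signs $\pm$ then play no role. We write $K(\tI)$, $Z_\B(\xi,\tI)$ and $\boxB$ for the bounded vectors, their operators and the fusion. The balance is $\vartheta=e^{-2\pi iL_0}$.

\section{Regular isometries}

For $x\in\A(I)$, put $\Sigma(x)=\sum_{k\in G}k(x)\in\B(I)$. We call $v\in\A(I)$ a \emph{regular isometry} if $v^*k(v)=\delta_{k,e}$ for all $k\in G$. In that case, for all $g,h\in G$ and $x\in\A(I)$,
\begin{equation}\label{eq:v}
g(v)^*h(v)=\delta_{g,h},\qquad v^*\,\Sigma(vx)=x=\Sigma(xv^*)\,v .
\end{equation}

\begin{lemma}\label{lem:v}
Every $\A(I)$ contains a regular isometry.
\end{lemma}

\begin{proof}
Let $M=\A(I)$. Suppose that $k$ acts on $M$ as conjugation by a unitary $w\in M$. Since $k$ preserves the vacuum state, $w$ lies in its centralizer, and so is a scalar. Then $V_k$ fixes the dense subspace $M\Omega$ pointwise, and $k=e$. The action of $G$ on the factor $M$ is thus outer, and hence the crossed product $Q=M\rtimes G$ is a factor.

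Let $\lambda_k$ be the canonical unitaries of $Q$, and consider the projection $f=|G|^{-1}\sum_k\lambda_k$. The corner $fQf\cong M^G=\B(I)$ is of type III, so $Q$ is of type III. Hence $Q$ contains an isometry with range projection $f$. As $fQ=fM$, this isometry has the form $|G|^{1/2}fv$ with $v\in M$. Therefore
\[
1=|G|\,v^*fv=\sum_{k\in G}v^*k(v)\,\lambda_k,
\]
and comparing coefficients shows that $v$ is regular.
\end{proof}

By a \emph{covariant $\A(I)$-module} we mean a representation $\pi$ of $\A(I)$ together with a unitary representation $u$ of $G$ satisfying \eqref{eq:cov}. A \emph{covariant intertwiner} is a bounded map commuting with both $\pi$ and $u$.

\begin{lemma}\label{lem:extend}
Let $H$ and $K$ be covariant $\A(I)$-modules. Every vector of $H$ has the form $\pi(x)\xi$ with $x\in\A(I)$ and $\xi\in H^G$. Every bounded $\B(I)$-intertwiner $F:H^G\to K^G$ extends uniquely to a covariant intertwiner $\hat F:H\to K$. If $F$ is unitary, so is $\hat F$.
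\end{lemma}

\begin{proof}
Let $v\in\A(I)$ be a regular isometry, and let $P=|G|^{-1}\sum_ku_k$ be the projection of $H$ onto $H^G$. Then
\[
|G|\,\pi(v)^*P\pi(v)=\sum_{k\in G}\pi(v^*k(v))\,u_k=1 .
\]
So $H=\pi(v^*)H^G$. This proves the first claim and the uniqueness of $\hat F$.

Define $\hat F=|G|\,\pi(v)^*FP\pi(v)$. For $y\in\A(I)$ and $\xi\in H^G$ we have $|G|P\pi(y)\xi=\pi(\Sigma(y))\xi$. Hence, by \eqref{eq:v},
\[
\hat F\pi(x)\xi=\pi(v)^*F\pi(\Sigma(vx))\xi=\pi\big(v^*\Sigma(vx)\big)F\xi=\pi(x)F\xi .
\]
Since $u_k\pi(x)\xi=\pi(k(x))\xi$, it follows that $\hat F$ is a covariant intertwiner extending $F$. By uniqueness, $F\mapsto\hat F$ respects identities, composites and adjoints, so it preserves unitarity.
\end{proof}

The next result shows that the $G$-grading comes for free.

\begin{proposition}\label{prop:grading}
Let $H$ be an $\A_\R$-module such that $\pi_{\tI+1}(b)=\pi_\tI(b)$ for all $\tI\in\Jcal_\R$ and $b\in\B(I)$. Then $H$ has a unique decomposition $H=\bigoplus_{g\in G}H_g$ in which $H_g$ is a $g$-twisted representation. Every bounded intertwiner between two such modules preserves these decompositions.
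\end{proposition}

\begin{proof}
Fix $\tI\in\Jcal_\R$ and a regular isometry $v\in\A(I)$, and define
\begin{equation}\label{eq:p}
p_g=\pi_\tI(g(v))^*\,\pi_{\tI+1}(v),\qquad g\in G.
\end{equation}
For $x\in\A(I)$ we have $\sum_g\pi_\tI(g(x))p_g=\pi_\tI(\Sigma(xv^*))\,\pi_{\tI+1}(v)$. By hypothesis this equals $\pi_{\tI+1}(\Sigma(xv^*)v)$. So \eqref{eq:v} gives
\begin{equation}\label{eq:mono}
\pi_{\tI+1}(x)=\sum_{g\in G}\pi_\tI(g(x))\,p_g\qquad\text{for all }x\in\A(I).
\end{equation}

\emph{The $p_g$ depend on no choices.} They are the only operators satisfying \eqref{eq:mono}, as one sees by setting $x=v$ and multiplying on the left by $\pi_\tI(g(v))^*$. In particular they do not depend on $v$. A solution of \eqref{eq:mono} for $\tI$ is also a solution for every subinterval of $\tI$, so they do not depend on $\tI$ either.

\emph{The $p_g$ commute with every $\pi_\tJ(\A(J))$.} Given $\tJ$, evaluate \eqref{eq:p} using an interval $\tI$ whose closure lies in $\tJ^{c-}$. Then $I\cap J=\emptyset$, and each of the sets $\tI\cup\tJ$ and $\tJ\cup(\tI+1)$ is contained in an element of $\Jcal_\R$. By locality, both factors in \eqref{eq:p} commute with $\pi_\tJ(\A(J))$.

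\emph{The $p_g$ are orthogonal projections with sum $1$.} We move $p_g$ past the first factor of $p_h$, and then apply \eqref{eq:mono} to $x=v^2$:
\begin{align*}
p_gp_h&=\pi_\tI(h(v))^*\,p_g\,\pi_{\tI+1}(v)=\pi_\tI\big(h(v)^*g(v)^*\big)\,\pi_{\tI+1}(v^2)\\
&=\sum_{k\in G}\pi_\tI\big(h(v)^*g(v)^*k(v)k(v)\big)\,p_k=\delta_{g,h}\,p_g .
\end{align*}
Also, $p_g$ commutes with both factors of $p_g^*$. It is thus a normal idempotent, hence self-adjoint. Taking $x=1$ in \eqref{eq:mono} gives $\sum_gp_g=1$.

The subspaces $H_g=p_gH$ are therefore submodules with orthogonal sum $H$, and \eqref{eq:mono} says that $H_g$ is $g$-twisted. The projections of any other such decomposition would satisfy \eqref{eq:mono}, which gives uniqueness. The last claim is immediate from \eqref{eq:p}.
\end{proof}

\section{Representations of the fixed-points net}

\subsection{The equivalence of $\Ws$-categories}

\begin{theorem}\label{thm:linear}
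The functor $\Res:(\Rep^G(\A))^G\to\Rep(\B)$ is an equivalence of $\Ws$-categories.
\end{theorem}

\begin{proof}
\emph{Full faithfulness.} Let $H,K\in(\Rep^G(\A))^G$, and let $F:H^G\to K^G$ be a morphism in $\Rep(\B)$. For each $\tI$, Lemma~\ref{lem:extend} gives a unique extension $\hat F_\tI:H\to K$ of $F$ that commutes with $\pi_\tI$ and $u$. If $\tJ\subset\tI$, uniqueness forces $\hat F_\tJ=\hat F_\tI$. So this extension does not depend on $\tI$, and it commutes with all the $\pi_\tI$. It preserves the gradings by Proposition~\ref{prop:grading}. Hence it is the unique morphism that $\Res$ sends to $F$.

\emph{Essential surjectivity.} Let $K\in\Rep(\B)$. Write $\Gamma$ for $H_0$ regarded as a representation of $\B$, and let $H=\Gamma\boxB K\in\Rep(\B)$. We extend the action of $\B$ on $H$ to an action of $\A$.

As for any Connes fusion, the commutant of $\B(I^c)$ on $\Gamma$ acts on $\Gamma(\tI)\boxB K$ by the normal representation $a\mapsto a\otimes1$. This follows from \eqref{eq:ip}, because $Z_\B(a\xi,\tI)=aZ_\B(\xi,\tI)$. That commutant contains $\A(I)$ and every $V_k$. For $\tJ\subset\tI$, the unitary $\Gamma(\tJ)\boxB K\to\Gamma(\tI)\boxB K$ intertwines the operators $x\otimes1$, for $x\in\A(J)$, and also the operators $V_k\otimes1$.

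Now transport $x\otimes1$ and $V_k\otimes1$ from $\Gamma(\tI)\boxB K$ to $H$ by path continuation, and call the results $\pi_\tI(x)$ and $u_k$. By the previous paragraph, $u_k$ does not depend on $\tI$, and $(H,\pi)$ is an $\A_\R$-module satisfying \eqref{eq:cov}. For $b\in\B(I)$, the operator $\pi_\tI(b)$ is by definition the action of $b$ on the untwisted representation $\Gamma\boxB K$. It thus depends only on $I$.

Proposition~\ref{prop:grading} now gives a decomposition $H=\bigoplus_gH_g$ into twisted representations. By \eqref{eq:cov}, the submodule $u_kH_g$ is $kgk^{-1}$-twisted, so $u_kH_g=H_{kgk^{-1}}$ by uniqueness of the decomposition. Hence $H\in(\Rep^G(\A))^G$.

Finally, the projection onto $H^G$ is $P\boxB\id_K$, where $P$ is the projection of $\Gamma$ onto its subrepresentation $H_0^G$. This subrepresentation is the unit of $\Rep(\B)$. So there are unitary isomorphisms $\Res(H)\cong H_0^G\boxB K\cong K$.
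\end{proof}

\subsection{The tensor structure and the braiding}

Let $H\in(\Rep^G(\A))^G$ and $\xi\in H^G(\tI)$. Apply Lemma~\ref{lem:extend} to the covariant $\A(I^c)$-modules $H_0$ and $(H,\pi_{\tI^{c\pm}})$. It extends $Z_\B(\xi,\tI):H_0^G\to H^G$ to a covariant intertwiner $H_0\to H$, which sends $\Omega$ to $\xi$. Therefore
\begin{equation}\label{eq:bounded}
H^G(\tI)\subset H_\pm(\tI),\qquad Z^\pm(\xi,\tI)=\widehat{Z_\B(\xi,\tI)} .
\end{equation}

\begin{proposition}\label{prop:tensorator}
Let $H,K\in(\Rep^G(\A))^G$. For every $\tI\in\Jcal_\R$, the formula $\xi\otimes\eta\mapsto\xi\otimes\eta$ defines an isometry
\[
\Psi^\tI:H^G(\tI)\boxB K^G\to H_+(\tI)\boxtimes K .
\]
These isometries commute with path continuations. The map $\Psi_{H,K}:=\Psi^{S_-}$ is a unitary isomorphism $H^G\boxB K^G\to(H\boxtimes K)^G$ in $\Rep(\B)$, natural in $H$ and $K$.
\end{proposition}

\begin{proof}
Let $\xi,\xi'\in H^G(\tI)$. By \eqref{eq:bounded}, the element $Z^+(\xi',\tI)^*Z^+(\xi,\tI)$ of $\A(I)$ commutes with every $V_k$, and it restricts on $H_0^G$ to $Z_\B(\xi',\tI)^*Z_\B(\xi,\tI)$. These two operators are thus the same element of $\B(I)$. So the inner products \eqref{eq:ip} for $\A$ and for $\B$ agree, and $\Psi^\tI$ is an isometry.

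The maps $\Psi^\tI$ commute with the unitaries induced by inclusions of intervals, since all of these maps are given by $\xi\otimes\eta\mapsto\xi\otimes\eta$. Hence they commute with path continuations. Moreover, $\Psi^\tI$ intertwines the actions of $\B(I)$ on the first factors. It follows that $\Psi_{H,K}$ intertwines the actions of all the $\B(I)$. Its formula shows that it is natural and takes values in $(H\boxtimes K)^G$.

It remains to prove surjectivity. We may assume $H\neq0$, so that $H^G\neq0$ by Lemma~\ref{lem:extend}. Take $\tI=S_-$. As $\B(I^c)$ is a type III factor, there is a unitary $\B(I^c)$-intertwiner $T:H_0^G\to H^G$. Put $\xi_0=T\Omega\in H^G(\tI)$. Then $Z^+(\xi_0,\tI)=\hat T$ is unitary, by \eqref{eq:bounded} and Lemma~\ref{lem:extend}. Hence
\[
K\to H\boxtimes K,\qquad\eta\mapsto\xi_0\otimes\eta,
\]
is an isometry. It is onto: if $\xi\in H_+(\tI)$, then $x=\hat T^*Z^+(\xi,\tI)$ lies in $\A(I)$, and \eqref{eq:ip} gives $\xi\otimes\eta=\xi_0\otimes\pi_\tI(x)\eta$. It is also $G$-equivariant, because $\xi_0$ is invariant. So $(H\boxtimes K)^G=\xi_0\otimes K^G$, which lies in the range of $\Psi_{H,K}$.
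\end{proof}

By \eqref{eq:bounded} and continuity in $\xi$, the defining formula for $\Psi$ also holds when only the second vector is bounded. That is, for $\xi\in H^G$ and $\eta\in K^G$,
\begin{equation}\label{eq:Psi}
\Psi_{H,K}(\xi\otimes\eta)=\xi\otimes\eta\qquad\text{whenever }\xi\in H^G(S_-)\text{ or }\eta\in K^G(S_+).
\end{equation}

\begin{theorem}\label{thm:braided}
The pair $(\Res,\Psi)$ is an equivalence of braided $\Ws$-tensor categories.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:linear} and Proposition~\ref{prop:tensorator}, only the coherence conditions remain.

\emph{Units.} The functor $\Res$ sends the unit $(H_0,V)$ to the unit $H_0^G$. By \eqref{eq:Psi}, $\Psi$ sends $\Omega\otimes\xi$ to $\Omega\otimes\xi$ and $\xi\otimes\Omega$ to $\xi\otimes\Omega$. So it is compatible with the unitors.

\emph{Associators.} The vectors $(\xi\otimes\eta)\otimes\chi$, with $\xi\in H^G(S_-)$, $\eta\in K^G$ and $\chi\in R^G(S_+)$, are total in $(H^G\boxB K^G)\boxB R^G$. The coherence condition compares two maps from this space to $(H\boxtimes(K\boxtimes R))^G$. By \eqref{eq:assoc}, \eqref{eq:bounded} and \eqref{eq:Psi}, both send such a vector to $\xi\otimes(\eta\otimes\chi)$.

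\emph{Braidings.} In each category, the braiding is the path continuation from $S_-$ to $S_+$ followed by the flip \eqref{eq:flip}. The maps $\Psi^\tI$ commute with path continuations, so it is enough to compare the flips. Let $\xi\in H^G(S_+)$ and $\eta\in K^G$. The flip of $\Rep(\B)$ sends $\xi\otimes\eta$ to $\eta\otimes\xi$. Since $\eta$ is invariant, the flip of $(\Rep^G(\A))^G$ sends $\Psi^{S_+}(\xi\otimes\eta)$ to
\[
\sum_{g\in G}u_g\eta\otimes\xi_g=\eta\otimes\xi=\Psi_{K,H}(\eta\otimes\xi),
\]
where the last equality is \eqref{eq:Psi}.
\end{proof}

\subsection{The balance}

\begin{theorem}\label{thm:main}
Let a finite group $G$ act faithfully on a conformal net $\A$. Then
\[
(\Res,\Psi):(\Rep^G(\A))^G\to\Rep(\A^G)
\]
is an equivalence of balanced $\Ws$-tensor categories.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:braided}, it suffices to show that $\theta_H$ restricts to $\vartheta_{H^G}$ for every $H$. Write $(\tau,1)\in\mathscr G_\A$ as a product $(\varphi_1,W_1)\cdots(\varphi_n,W_n)$, with $(\varphi_j,W_j)$ localized in $I_j$. By \eqref{eq:W}, each $W_j$ lies in $\B(I_j)$. Restricting the $W_j$ to $H_0^G$ therefore factors $(\tau,1)\in\mathscr G_\B$ into localized pairs. So the operator
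\[
e^{-2\pi iL_0}=\pi_{\tI_1}(W_1)\cdots\pi_{\tI_n}(W_n)
\]
on $H$ preserves $H^G$ and restricts there to $\vartheta_{H^G}$.

The other factor in \eqref{eq:bal} is the identity on $H^G$. Indeed, the components of an invariant vector $\xi$ satisfy $u_k\xi_g=\xi_{kgk^{-1}}$, and in particular $u_g\xi_g=\xi_g$.
\end{proof}

\appendix
\section{The involutions}\label{app}

Both categories are also involutive \cite[App.~A]{MSa}, \cite[App.~A]{MSb}, as we now recall. Let $\mathrm J$ be the modular conjugation of $\Omega$ for the algebra of the upper semicircle $I_+$. The conjugate of $H\in(\Rep^G(\A))^G$ is the conjugate Hilbert space $\overline H$, with
\[
\pi_\tI(x)\overline\xi=\overline{\pi_{-\tI}(\mathrm Jx\mathrm J)\xi},\qquad u_k\overline\xi=\overline{u_k\xi}.
\]
The structure maps $H_0\to\overline{H_0}$, $H\to\overline{\overline H}$ and $\overline H\boxtimes\overline K\to\overline{K\boxtimes H}$ are, respectively,
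\begin{equation}\label{eq:inv}
\xi\mapsto\overline{\mathrm J\xi},\qquad\xi\mapsto\overline{\overline\xi},\qquad\overline\xi\otimes\overline\eta\mapsto\overline{\eta\otimes\xi}\quad(\xi\in H_-(S_+),\ \eta\in K).
\end{equation}
The same formulas, for the net $\B$, define the involution on $\Rep(\B)$.

\begin{theorem}
We have $\Res(\overline H)=\overline{\Res(H)}$ for all $H$. With this identification, $(\Res,\Psi)$ is an equivalence of balanced involutive $\Ws$-tensor categories.
\end{theorem}

\begin{proof}
Each $V_k$ commutes with the Tomita operator $x\Omega\mapsto x^*\Omega$ of $\A(I_+)$. Hence so does the projection $P$ of $H_0$ onto $H_0^G$. Since $P\A(I_+)\Omega=\B(I_+)\Omega$, the restriction of this operator to $H_0^G$ is the Tomita operator of $\B(I_+)$. So $\mathrm J$ restricts to the modular conjugation of $\B(I_+)$.

It follows that $(\overline H)^G=\overline{H^G}$ as representations of $\B$, and that $\Res$ sends the first two maps in \eqref{eq:inv} to their counterparts for $\B$. For the third map, take $\xi\in H^G(S_+)$ and $\eta\in K^G$. By \eqref{eq:Psi}, both composites $\overline{H^G}\boxB\overline{K^G}\to\overline{(K\boxtimes H)^G}$ send $\overline\xi\otimes\overline\eta$ to $\overline{\eta\otimes\xi}$.
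\end{proof}

\end{document}
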